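\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dad}{\operatorname{dad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title[Counting cells and the HK-conjecture]{Low-Dimensional Counterexamples to the HK-Conjecture by Counting Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L80, 22A22}

\begin{abstract}
Chaiser proved that flat manifold odometers give principal counterexamples to the HK-conjecture in every dimension $d\geq 4$ and in no dimension $d\leq 3$. We give a simpler proof. The counterexample comes from a count: the mod $2$ homology of the odometer has dimension $2^d$, while the Pimsner--Voiculescu sequence bounds the dimension of its mod $2$ $K$-theory by $\frac78\cdot 2^d$. This uses no spectral sequence, no characteristic class and no case of the Baum--Connes conjecture. The positive result for $d\leq 3$ and Chaiser's general criterion for a counterexample both follow by inverting the degree of the self-cover.
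\end{abstract}

\maketitle

\section{Introduction}

The HK-conjecture of Matui \cite{Matui} proposes that the $K$-theory of the $C^*$-algebra of an ample groupoid can be read off from the homology of the groupoid.

\begin{conj}[HK-Conjecture]
If a second countable, locally compact Hausdorff, ample groupoid $\G$ is minimal and essentially principal, then
\[
K_i(C^*_r(\G))\cong\bigoplus_{p\geq 0}H_{2p+i}(\G)\qquad\text{for } i=0,1.
\]
\end{conj}

Scarparo \cite{Scarparo} disproved it with odometers of the infinite dihedral group. Deeley \cite{Deeley} then found principal counterexamples, namely odometers built from expansive self-covers of flat manifolds of dimension at least $9$. Chaiser \cite[Theorems 5.4 and 5.6]{Chaiser} determined exactly which dimensions occur. Her result is the main theorem that we reprove; $\dad$ denotes dynamic asymptotic dimension.

\begin{thmA}
For every $d\geq 4$, some flat manifold of dimension $d$ has an expansive self-cover whose odometer $\G$ is principal, has $\dad(\G)=d$, and violates the HK-conjecture. In dimensions $d\leq 3$, every flat manifold odometer satisfies the HK-conjecture.
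\end{thmA}

We also reprove her criterion \cite[Theorem 5.2]{Chaiser}, although our proof of Theorem~A does not need it. We write $T(G)$ for the torsion subgroup of an abelian group $G$.

\begin{thmB}
Let $Y$ be a flat manifold such that $T(K^i(Y))\not\cong T\big(\bigoplus_pH^{2p+i}(Y)\big)$ for $i=0$ or $i=1$. Then the odometer of some expansive self-cover of $Y$ is a principal counterexample to the HK-conjecture.
\end{thmB}

Chaiser obtains the counterexample by solving an extension problem in the Atiyah--Hirzebruch spectral sequence. She finds an element of order $4$ in $K^0(Y)$ using Chern and Stiefel--Whitney classes and the cohomology ring of a real Bott manifold. She carries it to the odometer through universal coefficients, the Baum--Connes isomorphism and a study of torsion in inductive limits.

We work on the group $C^*$-algebra and prove only an inequality. A four-dimensional real Bott manifold has $16$ cells, and none of them cancel in mod $2$ homology. For a suitable such manifold, Proposition \ref{prop:count} cuts the group $C^*$-algebra into pieces that contribute at most $8$, $2$, $2$ and $2$ to mod $2$ $K$-theory. Since $14<16$, the conjecture fails. We never have to compute an integral homology group of the manifold or a connecting map of the inductive limit. The equality $\dad(\G)=d$, which \cite{Chaiser} deduces from results on Smale spaces, comes here from a colouring of $\R^d$.

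The rest follows from one observation. After the degree of the self-cover is inverted, the odometer has the same homology and $K$-theory as the group. Only this part uses Kasparov's spectral sequence, and with it the Baum--Connes conjecture.

The construction of the odometers, and the idea of choosing the degree prime to the torsion, are Deeley's \cite{Deeley}. Our four-dimensional manifold is the second example in \cite[Section 5.2]{Chaiser}, where its verification is omitted. For $d\leq 3$ we split the same two exact sequences as \cite{Chaiser}, which builds on \cite{BDGW,PY}, but we obtain the splittings differently. Matui \cite{MatuiGL} has recently used the Pimsner--Voiculescu sequence to prove cases of the conjecture for Cantor actions of poly-$\Z$ groups.

Theorem A is proved as Theorems \ref{thm:large} and \ref{thm:small}, and Theorem B in Section \ref{sec:criterion}. We do not revisit the applications to Smale spaces given in \cite{Chaiser}.

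\section{Flat Manifolds}

A {\bf flat manifold} is a compact quotient $Y=\R^d/\pi$ by a discrete group $\pi$ of isometries acting freely. It is a model for $B\pi$. The translations in $\pi$ form a normal subgroup with finite quotient $F$, the {\bf holonomy}. Thus $\pi$ is amenable, and we need not distinguish full from reduced crossed products.

An {\bf expansive self-cover} is a smooth map $g:Y\to Y$ such that $\|Dg^j(v)\|\geq c\lambda^j\|v\|$ for all tangent vectors $v$ and all $j$, where $c>0$ and $\lambda>1$. By \cite{Shub}, it is a covering of some degree $n\geq 2$ and has a fixed point, which we use as base point. Then $g_*(\gamma)=\tilde g\gamma\tilde g^{-1}$ for $\gamma\in\pi$, where $\tilde g$ is a diffeomorphism of $\R^d$ lifting $g$. The following existence theorem is needed only for Theorem B.

\begin{thm}[Epstein--Shub \cite{ES}]\label{thm:ES}
For each integer $k\geq 1$, the manifold $Y$ has an affine expansive self-cover with linear part $(k|F|+1)I$, and hence of degree $(k|F|+1)^d$.
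\end{thm}

\subsection{A Family of Real Bott Manifolds}

Let $\Gamma$ be generated by the following isometries of $\R^4$:
\begin{align*}
s(x)&=(x_1+1,\,x_2,\,x_3,\,x_4), & a(x)&=(-x_1,\,x_2+1,\,x_3,\,x_4),\\
b(x)&=(-x_1,\,x_2,\,x_3+1,\,x_4), & t(x)&=(x_1,\,x_2,\,-x_3,\,x_4+1).
\end{align*}
They satisfy
\[
asa^{-1}=bsb^{-1}=s^{-1},\qquad tbt^{-1}=b^{-1},
\]
and the other three pairs of generators commute. So every element of $\Gamma$ has the form
\begin{equation}\label{eq:normal}
s^{k_1}a^{k_2}b^{k_3}t^{k_4}:\ x\mapsto\big((-1)^{k_2+k_3}x_1+k_1,\ x_2+k_2,\ (-1)^{k_4}x_3+k_3,\ x_4+k_4\big).
\end{equation}
The exponents are the coordinates of the image of $0$, so they are unique. Hence
\[
\Gamma=\langle s\rangle\rtimes\Lambda,\qquad\text{where}\quad \Lambda=\langle a,b\rangle\rtimes\langle t\rangle\cong\Z^2\rtimes\Z.
\]
If the map \eqref{eq:normal} has a fixed point, then $k_2=k_4=0$, hence $k_3=0$, hence $k_1=0$. So the action is free. It is discrete and cocompact because it is simply transitive on $\Z^4$.

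For $d\geq 4$, let $\Gamma_d=\Gamma\times\Z^{d-4}$ act on $\R^4\times\R^{d-4}$, and put $Y_d=\R^d/\Gamma_d$. Conjugation by $x\mapsto 3x$ triples the exponents in \eqref{eq:normal}. Therefore $x\mapsto 3x$ induces an expansive self-cover $g_d$ of $Y_d$, of odd degree $3^d$.

The $Y_d$ are real Bott manifolds, so the next lemma is contained in \cite{KM}. Here is a direct proof. We write $\Z_2=\Z/2\Z$.

\begin{lem}\label{lem:cubes}
The vector space $\bigoplus_pH_p(Y_d;\Z_2)$ has dimension $2^d$.
\end{lem}

\begin{proof}
The group $\Gamma_d$ preserves the tiling of $\R^d$ by unit cubes, whose cells have as centres the points of $\frac12\Z^d$. By \eqref{eq:normal}, the orbit of such a point $y$ is $y+\Z^d$. So $Y_d$ has $2^d$ cells. Opposite faces of a cube have centres that differ by an integer vector, so they give the same cell of $Y_d$. Hence all cellular boundary maps vanish mod $2$.
\end{proof}

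\section{Odometers}

Let $g$ be an expansive self-cover of degree $n$ of a flat manifold $Y=\R^d/\pi$. Put
\[
\pi_j=g_*^j(\pi),\qquad \Omega_j=\pi/\pi_j,\qquad \Omega=\varprojlim\Omega_j.
\]
Then $\pi_j\cong\pi$ and $|\Omega_j|=n^j$. The {\bf odometer} of $g$ is the transformation groupoid $\G=\Omega\rtimes\pi$. It is second countable, Hausdorff and ample, since $\Omega$ is a Cantor set. It is minimal, since $\pi$ is transitive on each $\Omega_j$.

It is also principal, as Deeley showed \cite{Deeley}. Indeed, there is $\delta>0$ such that every nontrivial element of $\pi$ moves every point of $\R^d$ by at least $\delta$. A nontrivial element of $\pi_j=\tilde g^j\pi\tilde g^{-j}$, or a conjugate of one in $\pi$, then moves every point by at least $c\lambda^j\delta$. An element fixing a point of $\Omega$ is conjugate into every $\pi_j$, so it is trivial.

\subsection{Homology and $K$-theory of Odometers}

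We use the standard identifications (see \cite[Section 2]{Scarparo})
\begin{equation}\label{eq:standard}
\begin{gathered}
H_*(\G)=H_*(\pi;C(\Omega,\Z)),\qquad C^*_r(\G)=\varinjlim C(\Omega_j)\rtimes\pi,\\
C(\Omega_j)\rtimes\pi\cong M_{n^j}(C^*(\pi_j))\cong M_{n^j}(C^*(\pi)).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:homology}
Let $R=\Z[1/n]$, or let $R=\Z_2$ with $n$ odd. The inclusion of the constant functions induces an isomorphism $H_*(\pi;R)\to H_*(\pi;C(\Omega,R))$.
\end{lem}

\begin{proof}
Homology commutes with direct limits, so we may replace $\Omega$ by $\Omega_j$. Since $n$ is invertible in $R$, averaging over $\Omega_j$ is an equivariant left inverse of $R\to C(\Omega_j,R)$. So the map in homology is split injective. By Shapiro's lemma its target is $H_*(\pi_j;R)\cong H_*(\pi;R)$. A finitely generated module over a principal ideal domain is not isomorphic to a proper direct summand of itself, so the map is onto.
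\end{proof}

\subsection{Dynamic Asymptotic Dimension}

Let $S\subseteq\pi$ be finite and $U\subseteq\Omega$. An {\bf $S$-path in $U$} is a sequence
\[
\omega,\quad\gamma_1\omega,\quad\gamma_2\gamma_1\omega,\quad\dots,\quad\gamma_m\cdots\gamma_1\omega
\]
of points of $U$ with all $\gamma_l\in S$. Its {\bf product} is $\gamma_m\cdots\gamma_1$. By \cite[Definition 2.1 and Section 5]{GWY}, $\dad(\G)\leq r$ means the following: for each finite $S$, the space $\Omega$ is covered by $r+1$ open sets, in each of which the $S$-paths have only finitely many products. The proof below adapts the usual computation of the asymptotic dimension of $\Z^d$.

\begin{lem}\label{lem:dad}
The odometer $\G$ of $g_d:Y_d\to Y_d$ has $\dad(\G)=d$.
\end{lem}

\begin{proof}
Give $\R^d$ the supremum norm, for which $\pi=\Gamma_d$ acts isometrically. Let $\varepsilon=1/(2d+2)$, and for $0\leq i\leq d$ put
\[
V_i=\{x\in\R^d : \dist(x_r,\Z)\notin(i\varepsilon,(i+1)\varepsilon)\text{ for }r=1,\dots,d\}.
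\]
These sets are $\pi$-invariant, and they cover $\R^d$ because $d$ numbers cannot meet $d+1$ disjoint intervals. A sequence in $V_i$ with steps shorter than $\varepsilon$ has diameter at most $1$, since no coordinate can cross an integer translate of $(i\varepsilon,(i+1)\varepsilon)$.

Given $S$, choose $j$ with $3^{-j}\|\eta(0)\|<\varepsilon$ for all $\eta\in S$. Define $\phi:\pi\to\R^d$ by $\phi(\gamma)=3^{-j}\gamma^{-1}(0)$. For all $\gamma,\eta\in\pi$,
\[
\phi(\gamma\, g_*^j(\eta))=\eta^{-1}(\phi(\gamma)),\qquad \|\phi(\eta\gamma)-\phi(\gamma)\|=3^{-j}\|\eta(0)\|.
\]
By the first formula, the condition $\phi(\gamma)\in V_i$ depends only on the coset $\gamma\pi_j$. So it defines a clopen set $U_i\subseteq\Omega$, and $U_0,\dots,U_d$ cover $\Omega$. By the second formula, an $S$-path in $U_i$ gives a sequence in $V_i$ with steps shorter than $\varepsilon$, and so its product $\eta$ has $\|\eta(0)\|\leq 3^j$. There are finitely many such $\eta$. Thus $\dad(\G)\leq d$.

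For the lower bound we use the Hex theorem \cite{Gale}: if $\{1,\dots,m\}^d$ is coloured with $d$ colours, then two opposite faces are joined by a monochromatic path with steps of norm $1$. For $v\in\Z^d$, the translation $\tau_v$ by $2v$ lies in $\pi$. Let $S=\{\tau_v:\|v\|\leq 1\}$ and fix $\omega\in\Omega$. Given a cover of $\Omega$ by $d$ sets, colour $v$ by one of the sets that contain $\tau_v\omega$. Letting $m\to\infty$, we see that the $S$-paths in one of these sets have infinitely many products. Thus $\dad(\G)\geq d$.
\end{proof}

\section{$K$-theoretic Preliminaries}

All $C^*$-algebras below are separable.

\subsection{Counting Mod 2}

For an abelian group $G$, let $G[2]=\{x\in G:2x=0\}$ and
\[
\kappa(G)=\dim_{\Z_2}G/2G+\dim_{\Z_2}G[2]\ \in\{0,1,2,\dots,\infty\}.
\]
For a $C^*$-algebra $A$, let $\kappa(A)=\kappa(K_0(A)\oplus K_1(A))$. Then $\kappa(\C)=1$, and $\kappa$ is unchanged by suspension and by passing to matrix algebras. This number measures the $K$-theory of $A$ with coefficients in $\Z_2$ \cite{Schochet}, and it behaves like a count of cells.

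\begin{lem}\label{lem:rules}
Let $A$ be a $C^*$-algebra.
\begin{enumerate}
\item If $I$ is an ideal of $A$, then $\kappa(A)\leq\kappa(I)+\kappa(A/I)$.
\item If $A=\varinjlim A_j$, then $\kappa(A)\leq\sup_j\kappa(A_j)$.
\item If $\theta$ is an automorphism of $A$, then $\kappa(A\rtimes_\theta\Z)\leq 2\kappa(A)$.
\item If $A=B\oplus B$ and $\theta$ exchanges the summands, then $\kappa(A\rtimes_\theta\Z)\leq 2\kappa(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that the right-hand sides are finite. The Cuntz algebra $\cO_3$ is nuclear, with $K_0=\Z_2$ and $K_1=0$. The K\"unneth theorem \cite[Theorem 23.1.3]{Blackadar} gives exact sequences
\[
0\to K_i(A)/2K_i(A)\to K_i(A\otimes\cO_3)\to K_{i-1}(A)[2]\to 0.
\]
So the group $M(A)=K_0(A\otimes\cO_3)\oplus K_1(A\otimes\cO_3)$ has order $2^{\kappa(A)}$. Now (1) follows from exactness of $M(I)\to M(A)\to M(A/I)$, and (2) from $M(A)=\varinjlim M(A_j)$.

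The Pimsner--Voiculescu sequence \cite[Theorem 10.2.1]{Blackadar} for $A\otimes\cO_3$ gives
\[
0\to\coker(1-\theta_*)\to M(A\rtimes_\theta\Z)\to\ker(1-\theta_*)\to 0,
\]
where $\theta_*$ acts on the finite group $M(A)$. Hence $|M(A\rtimes_\theta\Z)|=|\ker(1-\theta_*)|^2$, which gives (3). In case (4), a fixed element of $M(B)\oplus M(B)$ is determined by its first component, so $|\ker(1-\theta_*)|\leq|M(B)|$.
\end{proof}

\subsection{Kasparov's Spectral Sequence}

This subsection is used only in Sections \ref{sec:criterion} and \ref{sec:small}. The following is Kasparov's spectral sequence \cite[Section 6.10]{Kasparov}, combined with the Baum--Connes conjecture for amenable groups \cite{HK}; see also \cite[Theorem A]{PY}.

\begin{thm}\label{thm:kasparov}
Let $Y=\R^d/\pi$ be a flat manifold. Then $K_*(C^*(\pi))\cong K_*(Y)$. For each $\pi$-$C^*$-algebra $B$ there is a convergent spectral sequence, natural in $B$,
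\[
E^2_{p,q}=H_p(\pi;K_q(B))\Longrightarrow K_{p+q}(B\rtimes\pi).
\]
Its edge map $H_0(\pi;K_q(B))\to K_q(B\rtimes\pi)$ is induced by the inclusion $B\to B\rtimes\pi$.
\end{thm}

For an abelian group $G$, write $G[1/n]=G\otimes\Z[1/n]$.

\begin{lem}\label{lem:localize}
Let $\G$ be the odometer of an expansive self-cover of $Y$ of degree $n$. The inclusion $\C\to C(\Omega)$ induces isomorphisms
\[
H_*(Y)[1/n]\cong H_*(\G)[1/n],\qquad K_*(C^*(\pi))[1/n]\cong K_*(C^*_r(\G))[1/n].
\]
\end{lem}

\begin{proof}
The first is Lemma \ref{lem:homology}. It says that the map of spectral sequences induced by $\C\to C(\Omega)$ becomes an isomorphism on $E^2$ after applying the exact functor $G\mapsto G[1/n]$. Both spectral sequences lie in the columns $0\leq p\leq d$, so the second isomorphism follows.
\end{proof}

\section{The Counterexample}

\subsection{The Count}

Applying Lemma \ref{lem:rules}(3) once for each generator of $\Gamma$ gives $\kappa(C^*(\Gamma))\leq 16$, which matches Lemma \ref{lem:cubes}. The reason one can do better is as follows. The element $t$ acts trivially on the lattice $\langle a,b\rangle$ modulo $2$. However, it exchanges the generators $ab$ and $ab^{-1}$ of the sublattice that commutes with $s$, and this lets us use Lemma \ref{lem:rules}(4).

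\begin{prop}\label{prop:count}
We have $\kappa(C^*(\Gamma))\leq 14$.
\end{prop}

\begin{proof}
We have $C^*(\Gamma)=C(\T)\rtimes\Lambda$, where $\T$ is the dual group of $\langle s\rangle$. Here $a$ and $b$ act by complex conjugation and $t$ acts trivially. Removing the fixed point $1\in\T$ leaves a line on which $a$ and $b$ act by $x\mapsto -x$. This gives an extension
\[
0\to A\rtimes_\theta\Z\to C^*(\Gamma)\to C^*(\Lambda)\to 0,\qquad A=C_0(\R)\rtimes\langle a,b\rangle,
\]
where $\theta$ fixes $C_0(\R)$ and $a$, and inverts $b$. Three applications of Lemma \ref{lem:rules}(3) give $\kappa(C^*(\Lambda))\leq 8$. It remains to prove $\kappa(A\rtimes_\theta\Z)\leq 6$. We describe $A$ as a bundle over a torus (a special case of \cite{OP}) and cut the torus into cells.

\emph{The fibre.} Let $D=C_0(\R)\rtimes\Z_2$, where the generator $\rho$ acts by $x\mapsto -x$. This is the algebra of functions in $C_0([0,\infty),M_2(\C))$ that are diagonal at $0$. The boundary map of
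\[
0\to C_0((0,\infty),M_2(\C))\to D\to\C^2\to 0
\]
is, up to sign, the sum map $\Z^2\to\Z$. So $K_0(D)=\Z$, $K_1(D)=0$ and $\kappa(D)=1$. Let $\sigma$ be the automorphism of $D$ that fixes $C_0(\R)$ and sends $\rho$ to $-\rho$.

\emph{The bundle.} Embed $\langle a,b\rangle$ in $\Z_2\times\Z^2$ by $a^kb^l\mapsto(\rho^{k+l},k,l)$. Letting $\Z^2$ act trivially on $\R$, we obtain an embedding
\[
A\subseteq C_0(\R)\rtimes(\Z_2\times\Z^2)=C(\T^2,D),\qquad ha^kb^l\mapsto z^kw^l\,h\rho^{k+l},
\]
where $h\in C_0(\R)$ and $z,w$ are the coordinates on $\T^2$. The involution $f\mapsto\sigma(f(-z,-w))$ multiplies $z^kw^l\,h\rho^e$ by $(-1)^{k+l+e}$, and these monomials span a dense subspace. Therefore
\[
A=\{f\in C(\T^2,D): f(-z,-w)=\sigma(f(z,w))\},\qquad (\theta f)(z,w)=f(z,\bar w).
\]
The map $q:\T^2\to\T^2$ given by $q(z,w)=(zw,z\bar w)$ is a double cover with deck transformation $(z,w)\mapsto(-z,-w)$. So $A$ is the section algebra of a bundle with fibre $D$ over the target torus. This bundle is trivial over every simply connected subset, because $q$ is. Moreover, $\theta$ covers the flip $(u,v)\mapsto(v,u)$.

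\emph{The cells.} Give the target torus its usual cell structure, with vertex $(1,1)$, closed edges $\T\times\{1\}$ and $\{1\}\times\T$, and one open square. The flip preserves the vertex and the square, and \emph{exchanges the two edges}. Let $I$ be the ideal of sections vanishing at the vertex, and let $J\subseteq I$ be the ideal of sections vanishing on both edges. These ideals are $\theta$-invariant. Sections extend from closed subsets, so restriction to the open cells gives
\[
A/I\cong D,\qquad I/J\cong C_0(\R,D)\oplus C_0(\R,D),\qquad J\cong C_0(\R^2,D),
\]
and $\theta$ exchanges the two summands of $I/J$. The crossed product of each of these three algebras by $\Z$ has $\kappa\leq 2\kappa(D)=2$. For $A/I$ and $J$ this is Lemma \ref{lem:rules}(3), and for $I/J$ it is Lemma \ref{lem:rules}(4). Crossed products by $\Z$ preserve extensions, so Lemma \ref{lem:rules}(1) gives $\kappa(A\rtimes_\theta\Z)\leq 2+2+2$.
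\end{proof}

\subsection{Dimensions 4 and Greater}

\begin{thm}\label{thm:large}
For every $d\geq 4$, the odometer $\G$ of $g_d:Y_d\to Y_d$ is a principal counterexample to the HK-conjecture with $\dad(\G)=d$.
\end{thm}

\begin{proof}
We showed in Section 3 that $\G$ is principal, satisfies the hypotheses of the conjecture, and has $\dad(\G)=d$. By \eqref{eq:standard}, Lemma \ref{lem:rules}(2),(3) and Proposition \ref{prop:count},
\[
\kappa(C^*_r(\G))\leq\kappa(C^*(\Gamma\times\Z^{d-4}))\leq 14\cdot 2^{d-4}<2^d.
\]
On the other hand, multiplication by $2$ on $C(\Omega,\Z)$ gives exact sequences
\[
0\to H_p(\G)/2H_p(\G)\to H_p(\Gamma_d;C(\Omega,\Z_2))\to H_{p-1}(\G)[2]\to 0.
\]
Since $g_d$ has odd degree, the middle group is $H_p(Y_d;\Z_2)$ by Lemma \ref{lem:homology}. Summing over $p$ and using Lemma \ref{lem:cubes}, we get $\kappa\big(\bigoplus_pH_p(\G)\big)=2^d$. Hence
\[
K_0(C^*_r(\G))\oplus K_1(C^*_r(\G))\not\cong\bigoplus_pH_p(\G).\qedhere
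\]
\end{proof}

\subsection{The General Criterion}\label{sec:criterion}

\begin{proof}[Proof of Theorem B]
By Theorem \ref{thm:ES}, $Y$ has an expansive self-cover whose degree $n$ is prime to the orders of the finite groups $T(K_*(Y))$ and $T(H_*(Y))$. Inverting $n$ does not change these torsion groups. The odometer is principal by Section 3. If it satisfied the conjecture, then Lemma \ref{lem:localize} and Theorem \ref{thm:kasparov} would give
\[
T(K_i(Y))\cong T\Big(\bigoplus_pH_{2p+i}(Y)\Big)\qquad\text{for } i=0,1.
\]
The universal coefficient theorems give $T(K^{i+1}(Y))\cong T(K_i(Y))$ and $T(H^{p+1}(Y))\cong T(H_p(Y))$, so this contradicts the hypothesis on $Y$.
\end{proof}

\subsection{Dimensions Less than 4}\label{sec:small}

\begin{thm}\label{thm:small}
Let $\G$ be the odometer of an expansive self-cover of a flat manifold $Y$ with $\dim(Y)\leq 3$. Then $\G$ satisfies the HK-conjecture.
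\end{thm}

\begin{proof}
Let $n$ be the degree of the cover, and apply Theorem \ref{thm:kasparov} to $B=C(\Omega)$. Then $E^2_{p,q}=H_p(\G)$ for even $q$, and the odd rows vanish.

The coinvariants of $C(\Omega_j,\Z)$ are $\Z$, and the connecting maps are multiplication by $n$. So $H_0(\G)=\Z[1/n]$, with the constant function $1$ representing $1$. The edge map $\mu:H_0(\G)\to K_0(C^*_r(\G))$ sends $1$ to the class of the unit. Lemma \ref{lem:localize} and the trivial representation $C^*(\pi)\to\C$ give a homomorphism
\[
r:K_0(C^*_r(\G))\to K_0(C^*_r(\G))[1/n]\cong K_0(C^*(\pi))[1/n]\to\Z[1/n].
\]
The composite $r\mu$ is an additive endomorphism of $\Z[1/n]$ that fixes $1$, so it is the identity.

The only differential that could be nonzero is $d^3:H_3(\G)\to H_0(\G)$. Its image is $\ker\mu=0$. We therefore have exact sequences
\begin{gather*}
0\to H_0(\G)\xrightarrow{\ \mu\ }K_0(C^*_r(\G))\to H_2(\G)\to 0,\\
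0\to H_1(\G)\to K_1(C^*_r(\G))\to H_3(\G)\to 0.
\end{gather*}
The first is split by $r$. If $\dim(Y)<3$, then $H_3(\G)=0$. If $\dim(Y)=3$, then Poincar\'e duality identifies $H_3(\G)$ with the group of $f\in C(\Omega,\Z)$ such that $f(\gamma\omega)=o(\gamma)f(\omega)$ for all $\gamma$ and $\omega$, where $o:\pi\to\{\pm1\}$ is the orientation character. By minimality, evaluation at a point embeds this group in $\Z$. In both cases $H_3(\G)$ is free, so the second sequence splits too.
\end{proof}

\end{document}
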